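\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cred}{\mathrm{credit}}
\newcommand{\LP}{\textsc{Linear Matroid $k$-Parity}}

\title{Improved approximation for the intersection of three linear matroids\\ via local search with narrow swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A largest common independent set of three matroids can be approximated within $3/2+\epsilon$ by the local search of Lee, Sviridenko and Vondr\'ak [STOC'10], which gives $k/2+\epsilon$ for the more general matroid $k$-parity problem. For set packing, Cygan [FOCS'13] reached $(k+1)/3+\epsilon$ in polynomial time by searching swaps of logarithmic size and bounded pathwidth. That method relies on a conflict graph, which matroids do not have.

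We give a randomized polynomial time $((k+1)/3+\epsilon)$-approximation algorithm for matroid $k$-parity in linear matroids. For three matroids represented over a common field this improves the ratio from $3/2+\epsilon$ to $4/3+\epsilon$. In place of bounded pathwidth we require that all but a constant number of the removed blocks give up at most two of their vectors. Such swaps of size $r$ can be searched in time single-exponential in $r$, by expanding a determinant into a sum over graphs and keeping only the forests. We then prove that swaps of this kind and of logarithmic size suffice for the claimed ratio.
\end{abstract}

\section{Introduction}

A largest set independent in two matroids can be found in polynomial time~\cite{edmonds}. With three matroids the problem contains \textsc{$3$-Dimensional Matching} and is APX-hard~\cite{kann}. We study the case of linear matroids, in the following more general form.

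\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\LP\\
\textbf{Input:} A family $E$ of \emph{blocks}, each a $k$-tuple of vectors from $\F^m$.\\
\textbf{Goal:} Find a largest $A\subseteq E$ whose $k|A|$ vectors are linearly independent.
\end{minipage}}
\medskip

We call any subfamily with independent vectors a \emph{solution}. Given $k$ matroids represented over the same field, place the representations on disjoint sets of coordinates. Each element then becomes a block, and common independent sets become solutions. This covers, for example, any mixture of graphic and partition matroids. Blocks of unit vectors give \textsc{$k$-Set Packing}.

For $k=2$ the problem is solvable exactly~\cite{lovasz}. For $k\ge3$, Lee, Sviridenko and Vondr\'ak~\cite{lsv} showed that swaps of constant size give a $(k/2+\epsilon)$-approximation in every matroid, matching the bound of Hurkens and Schrijver~\cite{hs} for set packing. The set packing ratio was later lowered to $(k+1)/3+\epsilon$ by Cygan~\cite{cygan} (see also~\cite{fy}), which opened a gap between the two problems. Recently Hajiaghayi and Mittal~\cite{hm} obtained $(1/4+\epsilon)k$ for the intersection of $k$ matroids, for all $k$ above a threshold depending on $\epsilon$. For three matroids, the best polynomial time ratio we know of in the literature is still $3/2+\epsilon$, even when they are linear.

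\subsection{Our results and techniques}

Our main result brings the set packing ratio of~\cite{cygan} to linear matroids. The field $\F$ may be any finite field or $\mathbb{Q}$.

\begin{theorem}\label{thm:main}
For every integer $k\ge3$ and every $\epsilon>0$, \LP{} has a randomized polynomial time $((k+1)/3+\epsilon)$-approximation algorithm. It always outputs a solution, and attains the ratio with high probability. In particular, the intersection of three matroids represented over $\F$ can be approximated within $4/3+\epsilon$.
\end{theorem}

The plan comes from~\cite{cygan}. Searching all swaps of size $r$ is W[1]-hard already for \textsc{$3$-Set Packing}~\cite{cygan}. One therefore restricts the search to swaps of bounded width, explores these up to logarithmic size by color coding, and proves that the restriction costs nothing in the ratio.

In a linear matroid it is not clear what the width of a swap should be. A new vector may depend on all the current ones, and feasibility is decided by a determinant whose terms may cancel. We measure width by counting vectors. The \emph{width} of a swap is the number of removed blocks that must give up more than two vectors to make room for the new blocks (Definition~\ref{def:improvement}). Informally, swaps of constant width are \emph{narrow}. In set packing, a removed set that gives up two elements acts as an edge between the two new sets using them. So, once the few wide sets are put aside, the gain of a narrow swap comes from tree components of its conflict graph.

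\begin{theorem}\label{thm:search}
There is a randomized algorithm which, given a solution $A$ and integers $r$ and $c$, runs in time $2^{O(kr)}N^{O(k+c)}$ on inputs of length $N$ and has the following property. If $A$ admits an improving swap of size at most $r$ and width at most $c$, then with probability at least $1/2$ it finds a solution larger than $A$.
\end{theorem}

To prove this we write the determinant of a swap as a sum over multigraphs, one for each way in which the new blocks could share the released vectors. The sum over forests can be computed by dynamic programming. It is not equal to the determinant, but Lemma~\ref{lem:transfer} shows that if either of the two is nonzero for a swap, then the other is nonzero for a part of that swap with at least the same gain.

The analysis uses the same expansion to obtain an exchange property (Lemma~\ref{lem:exchange}). Its core is Lemma~\ref{lem:two}, a matrix version of the fact that a graph of average degree $2+\epsilon$ has a subgraph of logarithmic size with more edges than vertices.

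\subsection{Related work}

Swaps of logarithmic size were used by Berman and F\"urer~\cite{bf} for independent sets in bounded degree graphs. For set packing they gave quasipolynomial time algorithms with ratios $(k+2)/3$~\cite{halldorsson} and $(k+1)/3+\epsilon$~\cite{cgm}. Color coding~\cite{ayz} led to the polynomial time algorithms of Sviridenko and Ward~\cite{sw} and of Cygan~\cite{cygan}. Our analysis follows the outline of~\cite{cgm,cygan}: peel off the optimal blocks that have one conflict, and then bound the number of those that have two. A related peeling argument for matroids appears in~\cite{lsv}.

For weighted and submodular objectives, recent work~\cite{st25,fw,st26} has brought the ratio for matroid $k$-parity down to $k/2+o(k)$. On the negative side, a loss linear in $k$ is unavoidable unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{lst}, and the constant $1/4$ of~\cite{hm} is optimal under the same assumption. For the intersection of very many matroids, \cite{hm} is thus stronger than Theorem~\ref{thm:main}, and it needs only independence oracles. Our improvement concerns small $k$, where we do need a linear representation.

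Exterior algebra and random projections are standard tools for finding small independent sets~\cite{marx,flps,bdh}. Those algorithms select only the vectors to be added, whereas a swap must also select the vectors to be removed. Expanding a product into connected diagrams is the classical linked cluster expansion. Patel and Regts~\cite{pr} used such an expansion to compute logarithmically many coefficients of graph polynomials.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation. Section~\ref{ssec:swaps} defines narrow swaps, Section~\ref{ssec:alg} proves Theorem~\ref{thm:search}, and Section~\ref{ssec:analysis} analyses a local maximum and proves Theorem~\ref{thm:main}. Open problems are listed in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We assume that $\F$ is finite. Over $\mathbb{Q}$, clear denominators and reduce modulo a random prime from a sufficiently large polynomial range. With high probability the prime does not divide a fixed nonzero minor witnessing an optimum solution, and every solution modulo the prime is a solution over $\mathbb{Q}$. Passing to an extension field, we may also assume that $|\F|$ exceeds any fixed polynomial in the input size and in $r$. We use the Schwartz--Zippel lemma~\cite{schwartz}: a nonzero polynomial of degree $d$ vanishes at a uniformly random point with probability at most $d/|\F|$.

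\paragraph{Matrices.}
For a matrix $C$, let $C[R,G]$ be its submatrix on rows $R$ and columns $G$. We say that $G$ is \emph{independent on} $R$ if $C[R,G]$ has full column rank. Nonsingular matrices are square, and the empty matrix is nonsingular. If $P=C[R,G]$ is nonsingular, \emph{pivoting} on $P$ produces the Schur complement $C/P$, indexed by the remaining rows and columns. For sets $R'$ and $G'$ of these,
\begin{equation}\label{eq:schur}
G'\text{ is independent on }R'\text{ in }C/P\iff G\cup G'\text{ is independent on }R\cup R'\text{ in }C.
\end{equation}
Successive pivots amount to one pivot on the union of their rows and columns.

\paragraph{Exterior algebra.}
We use variables $\theta_i$ with $\theta_i\theta_j=-\theta_j\theta_i$ and $\theta_i^2=0$. An element is \emph{even} if all its monomials have even degree. Even elements commute with everything. The coefficients of a product of linear forms are the maximal minors of the matrix of these forms. The derivative $\partial_i$ is the linear map with $\partial_i(\theta_iu)=u$ and $\partial_iu=0$ for monomials $u$ not containing $\theta_i$. Derivatives anticommute and square to zero, and $\partial_i(uv)=(\partial_iu)v+(-1)^{\deg u}u\,\partial_iv$ for monomials $u,v$.

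\section{Local search algorithm}

\subsection{Narrow swaps}\label{ssec:swaps}

\begin{definition}[system]
A \emph{system} is a matrix whose columns are partitioned into \emph{blocks}, and whose rows are partitioned into nonempty \emph{groups} and a set of \emph{free} rows. The \emph{degree} of a block is its number of columns, which may be zero.
\end{definition}

A set of blocks also stands for the set of their columns. Given a solution $A$, extend its vectors to a basis of $\F^m$ and write all the vectors of $E$ in this basis. The $k$ coordinates belonging to a block of $A$ form a group, and the other coordinates are free. We call the result the \emph{system of $A$}.

\begin{definition}[improvement, width]\label{def:improvement}
An \emph{improvement} in a system is a triple $(X,Y,R)$, where $X$ is a set of blocks, $Y$ is a set of fewer than $|X|$ groups, $R$ is a set of rows of these groups, and $X$ is independent on $R$ together with the free rows. Its \emph{size} is $|X|$. Its \emph{width} is the number of groups having more than two rows in $R$.
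\end{definition}

An improving swap for $A$ means an improvement in the system of $A$. The vectors of $X$ are then independent modulo those of $A\setminus Y$, so $(A\setminus Y)\cup X$ is a larger solution.

An improvement is \emph{minimal} if it contains no other one, where containment is componentwise. The \emph{nullity} of $X$ is its number of columns minus their rank on the free rows.

\begin{lemma}\label{lem:minimal}
A minimal improvement $(X,Y,R)$ in a system with matrix $C$ has the following properties.
\begin{itemize}
\item[(a)] $|X|=|Y|+1$, and each group of $Y$ has at least two rows in $R$.
\item[(b)] $|R|$ is the nullity of $X$, and $C[R\cup F,X]$ is nonsingular for some set $F$ of free rows.
\end{itemize}
\end{lemma}

\begin{proof}
If $|X|>|Y|+1$, a block can be dropped. If a group has at most one row in $R$, drop the group and that row. The rank falls by at most one, so dropping at most one block restores independence and leaves an improvement. For (b), restrict to the columns of $X$, take a basis $F$ of the free rows and extend it to a row basis by rows of $R$. By minimality all of $R$ is used.
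\end{proof}

\subsection{Algorithm}\label{ssec:alg}

Consider a matrix $C$ whose columns are partitioned into blocks and whose rows are each declared \emph{inner} or \emph{outer}. Introduce a variable $\theta_i$ for each row $i$. For a block $e$, let $\omega_e$ be the product of the forms $\sum_iC_{i,g}\theta_i$ over the columns $g$ of $e$. If $e$ has odd degree, multiply it also by a new variable $\xi_e$, so that $\omega_e$ is always even. The variables $\xi_e$ count as outer. Let $\pi$ be the homomorphism that sets all inner variables to zero.

We are also given a family of \emph{links}. A link is a pair $(y,y')$ of distinct inner rows, written in an arbitrary fixed order. A \emph{selection} $S=(X,L)$ consists of a set of blocks and a set of links, and its \emph{excess} is $\ex(S)=|X|-|L|$. Inclusions and differences of selections are taken componentwise. Put
\[
Z(S)=\pi\Big(\prod_{(y,y')\in L}\partial_y\partial_{y'}\ \prod_{e\in X}\omega_e\Big).
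\]
For a set $O$ of outer rows, $Z(S)[O]$ denotes the coefficient of the monomial formed by the $\theta_i$ with $i\in O$ and the $\xi_e$ of the blocks in $X$ of odd degree. If two links of $L$ share a row, then $Z(S)=0$. Otherwise
\begin{equation}\label{eq:minor}
Z(S)[O]=\pm\det C\big[O\cup\textstyle\bigcup L,\;X\big]
\end{equation}
when this submatrix is square, and $Z(S)[O]=0$ when it is not.

\begin{definition}[diagram]
A \emph{diagram} $\sigma$ on $S=(X,L)$ assigns blocks $\sigma(\ell,y),\sigma(\ell,y')\in X$ to the two ends of every link $\ell=(y,y')\in L$. We view it as a multigraph with vertex set $X$ and edge set $L$, in which loops are allowed.
\end{definition}

Let $\tilde\omega_e$ be $\omega_e$ with every inner variable $\theta_y$ replaced by a private copy $\theta_{y,e}$, whose derivative we denote by $\partial_{y,e}$. The copies are inner variables too. The \emph{weight} of a diagram is
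\[
W(\sigma)=\pi\Big(\prod_{\ell=(y,y')\in L}\partial_{y,\sigma(\ell,y)}\,\partial_{y',\sigma(\ell,y')}\ \prod_{e\in X}\tilde\omega_e\Big).
\]

\begin{lemma}\label{lem:expand}
$Z(S)$ is the sum of $W(\sigma)$ over all diagrams on $S$. The weight of a diagram is the product of the weights of its connected components.
\end{lemma}

\begin{proof}
Let $\rho$ be the homomorphism $\theta_{y,e}\mapsto\theta_y$ that fixes the outer variables. Then $\partial_y\circ\rho=\rho\circ\sum_{e\in X}\partial_{y,e}$, because the two sides agree on variables and obey the same product rule. Moreover $\pi\circ\rho=\pi$ and $\rho(\tilde\omega_e)=\omega_e$. Substituting these identities into $Z(S)$ and expanding the sums gives the first statement.

The operator attached to a link is a product of two derivatives, so these operators commute with each other. Each of them differentiates only variables private to its own component. It therefore commutes with multiplication by the even factors of the other components. The second statement follows, since $\pi$ is a homomorphism.
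\end{proof}

Let $T(S)$ be the sum of $W(\sigma)$ over the diagrams on $S$ that are forests.

\begin{lemma}\label{lem:transfer}
Let $S$ be a selection.
\begin{itemize}
\item[(a)] If $Z(S)\ne0$, then $T(S')\neq0$ for some $S'\subseteq S$ with $\ex(S')\ge\ex(S)$.
\item[(b)] If $T(S)\ne0$, then $Z(S')\neq0$ for some $S'\subseteq S$ with $\ex(S')\ge\ex(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U(S)$ be the total weight of the diagrams on $S$ that have no tree component. Such a diagram has at least as many edges as vertices, so $U(S)=0$ whenever $\ex(S)>0$. Also $U(\emptyset)=1$. Separating the tree components from the others, Lemma~\ref{lem:expand} gives
\[
Z(S)=\sum_{S'\subseteq S}T(S')\,U(S\setminus S').
\]
Every nonzero term has $\ex(S')\ge\ex(S)$, which proves (a). For (b) we use induction on $S$. The term with $S'=S$ equals $T(S)\neq0$. So either $Z(S)\ne0$, or the term of some proper $S'\subset S$ is nonzero, and we apply the induction hypothesis to $S'$.
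\end{proof}

We next compute sums over forests. Let $\chi$ color the blocks with colors $1,\dots,r$ and the links with colors $r+1,\dots,2r$. A selection is \emph{colorful} if its members have distinct colors. Give every block and every link a value $x_e\in\F$ or $x_\ell\in\F$, and let $x^S$ be the product of the values in $S$.

\begin{lemma}\label{lem:dp}
Suppose that blocks have degree at most $k$, and that there are at most $N$ blocks, links and rows. Suppose also that each outer variable has been replaced by a linear form in $(k+1)r$ new variables. Then the sums
\[
T_\Gamma=\sum_{S\text{ colorful},\ \chi(S)=\Gamma}x^S\,T(S),\qquad\Gamma\subseteq\{1,\dots,2r\},
\]
can be computed with $2^{O(kr)}N^{O(k)}$ field operations.
\end{lemma}

\begin{proof}
For a tree diagram $\sigma$ containing a block $e$, define $W_e(\sigma)$ like $W(\sigma)$, but without setting the private variables of $e$ to zero. Let $D(e,\Gamma)$ be the sum of $x^SW_e(\sigma)$ over all tree diagrams $\sigma$ on colorful selections $S$ that contain $e$ and have $\chi(S)=\Gamma$. Each monomial of $D(e,\Gamma)$ has at most $k$ inner variables, all private to $e$. Hence $D(e,\Gamma)$ has at most $2^{(k+1)r}(N+1)^k$ coefficients.

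We have $D(e,\{\chi(e)\})=x_e\tilde\omega_e$. For larger $\Gamma$, let $j$ be the smallest color in $\Gamma\setminus\{\chi(e)\}$. In a tree counted by $D(e,\Gamma)$, exactly one branch at $e$ contains the color $j$. Deleting the link $\ell=(y,y')$ that starts this branch leaves a tree containing $e$ and a tree containing the other endpoint $e'$ of $\ell$. Therefore
\[
D(e,\Gamma)=\sum x_\ell\;\pi_{e'}\Big(\big(\partial_{y,e}\partial_{y',e'}+\partial_{y,e'}\partial_{y',e}\big)\big(D(e,\Gamma_1)\,D(e',\Gamma_2)\big)\Big).
\]
Here $\pi_{e'}$ sets the private variables of $e'$ to zero. The sum ranges over $e'$, $\ell$ and the partitions $\Gamma=\Gamma_1\uplus\Gamma_2\uplus\{\chi(\ell)\}$ with $\chi(e)\in\Gamma_1$, $\chi(e')\in\Gamma_2$ and $j\notin\Gamma_1$. Every tree is counted exactly once.

Finally, split off from each forest the tree containing its smallest color, which is the color of a block. This gives $T_\emptyset=1$ and
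\[
T_\Gamma=\sum_{e:\ \chi(e)=\min\Gamma}\ \ \sum_{\chi(e)\in\Gamma_1\subseteq\Gamma}\pi\big(D(e,\Gamma_1)\big)\,T_{\Gamma\setminus\Gamma_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
We work in the system of $A$ and try every set $Y_0$ of at most $c$ groups. The free rows and the rows of $Y_0$ are declared outer, and all other rows inner. The links are all pairs of inner rows lying in a common group. Call a selection $S$ \emph{good} if it has at most $r$ blocks, $\ex(S)>|Y_0|$ and $T(S)\ne0$. A good selection has fewer than $r$ links.

Suppose there is an improvement of size at most $r$ and width at most $c$, and take a minimal one $(X,Y,R)$ inside it. Let $Y_0$ consist of the groups with more than two rows in $R$. By Lemma~\ref{lem:minimal}(a), each other group of $Y$ meets $R$ in a link. If $L$ is the set of these links, then $\ex(X,L)=|Y_0|+1$. By Lemma~\ref{lem:minimal}(b) and~\eqref{eq:minor} we have $Z(X,L)\ne0$. So a good selection exists by Lemma~\ref{lem:transfer}(a).

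Conversely, by Lemma~\ref{lem:transfer}(b) every good selection contains a selection $(X,L)$ with $Z(X,L)\neq0$ and $|X|>|L|+|Y_0|$. Then $X$ is independent on the outer rows and the rows of $L$. Hence $X$ gives an improvement together with $Y_0$ and the groups containing the links of $L$. Given the good selection, we find it with at most $2^{2r}$ rank computations. It remains to find a good selection.

Fix a good selection $S$. Replace each outer variable by a uniformly random linear form in $(k+1)r$ new variables. The element $T(S)$ has degree at most $(k+1)r$, so some substitution keeps it nonzero: map the variables of one of its monomials to distinct new variables, and the others to zero. By the Schwartz--Zippel lemma, the random substitution keeps it nonzero with high probability. Of course, an element that was zero stays zero.

Next choose $\chi$ at random. Then $S$ is colorful with probability at least $(r!/r^r)^2\ge e^{-2r}$, and we make $O(e^{2r})$ independent trials. The excess of a colorful selection is determined by its color set $\Gamma$. As a polynomial in the values $x$, the sum $T_\Gamma$ has degree at most $2r$, and distinct selections contribute distinct monomials. Evaluating it at a random point by Lemma~\ref{lem:dp} thus tests, with small one-sided error, whether there is a colorful good selection that survived the substitution.

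If there is, go through the blocks and links one by one, and discard each one for which the test, with fresh random values, remains positive. If no test errs, what remains is a good selection. For a polynomially large field all of this succeeds with probability at least $1/2$, within the stated time.
\end{proof}

\subsection{Analysis}\label{ssec:analysis}

Throughout this subsection every system has a nonsingular matrix, blocks of degree at most $k$, and at most $n$ groups, each with at most $k$ rows. The only exception is the system of $A$ itself. A group with exactly two rows is a \emph{line}, and a group with more is \emph{big}. We use three operations.

\begin{itemize}
\item \textbf{Passing to a subsystem.} A subsystem is a nonsingular submatrix whose columns form whole blocks. Groups are restricted to its rows, and empty groups are dropped. An improvement in a subsystem is an improvement in the system. Any set of blocks that is independent on a set of rows forms a subsystem with some of these rows.
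\item \textbf{Absorbing the free rows.} Pivot on a nonsingular submatrix whose rows are exactly the free rows. Blocks may lose columns, and groups are unchanged. By~\eqref{eq:schur}, an improvement in the result is an improvement in the original system.
\item \textbf{Opening groups.} Let $P$ be a subsystem of $\cS$, and let $Y$ be a set of groups containing all non-free rows of $P$. The system $\cS/(P,Y)$ is obtained by pivoting on $P$ and declaring the remaining rows of $Y$ free.
\end{itemize}

\begin{definition}[layer]
A pair $(P,Y)$ as above is a \emph{layer} if $P$ has exactly $|Y|$ blocks and contains exactly one row of each group of $Y$. Its \emph{size} is $|Y|$. To \emph{apply} it is to pass to $\cS/(P,Y)$.
\end{definition}

A layer exchanges some groups for equally many blocks. The next lemma shows that an improvement found after a layer needs only a small part of it.

\begin{lemma}\label{lem:lift}
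Let $\cS'$ be obtained from $\cS$ by applying a layer, and let $(X,Y,R)$ be an improvement in $\cS'$. Then $\cS$ has an improvement $(X',Y',R')$ with $|X'|\le(k+1)|X|$, in which all rows of $R'\setminus R$ belong to groups of the layer. If all blocks have degree two, then $|X'|\le|X|+2$.
\end{lemma}

\begin{proof}
We may assume that $(X,Y,R)$ is minimal. Take $F$ as in Lemma~\ref{lem:minimal}(b). Then $|F|\le k|X|$, and if all blocks have degree two, then $|F|=2|X|-|R|\le2|X|-2|Y|=2$.

Let the layer have blocks $X_1$, groups $Y_1$ and rows $R_1$. By~\eqref{eq:schur}, $X\cup X_1$ is independent on $R\cup F\cup R_1$ in $\cS$. So the blocks $X\cup X_1$, the groups $Y\cup Y_1$ and the non-free rows of $R\cup F\cup R_1$ form an improvement. In it, a group of $Y_1$ that does not meet $F$ has only one row. By Lemma~\ref{lem:minimal}(a), a minimal improvement inside it avoids all such groups. It therefore has at most $|Y|+|F|$ groups, and size at most $|X|+|F|$.
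\end{proof}

For a system $\cQ$, let $\psi(\cQ)$ be twice the number of blocks minus the number of non-free rows.

\begin{lemma}\label{lem:layer}
If a system $\cQ$ has no improvement of size at most two, then it has a layer of size at least $\psi(\cQ)$.
\end{lemma}

\begin{proof}
Choose a set $G$ of columns that forms a nonsingular submatrix with the free rows. The number of columns outside $G$ equals the number of non-free rows. Each block has a column outside $G$, as otherwise it would be an improvement of size one. Hence the set $X_1$ of blocks with exactly one column outside $G$ has at least $\psi(\cQ)$ members. Every $X\subseteq X_1$ has nullity at most $|X|$.

Restrict to the columns of $X_1$, take a basis of the free rows, and extend it to a row basis by a set $R_1$ of at most $|X_1|$ non-free rows. If $R_1$ meets $|X_1|$ groups, we have a layer. Otherwise we have an improvement. By Lemma~\ref{lem:minimal}, a minimal one $(X,Y,R)$ inside it satisfies $2|Y|\le|R|\le|X|=|Y|+1$. So $|X|\le2$, a contradiction.
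\end{proof}

We will often take a subsystem $\cQ$ of $\cS$ and apply a layer of $\cQ$ to both. The new $\cQ$ is then a subsystem of the new $\cS$, so this can be repeated. To choose $\cQ$ we need an exchange property, which relates small removable parts of a matrix to small nonsingular parts.

\begin{lemma}\label{lem:exchange}
Let $C$ be a nonsingular matrix whose columns are partitioned into blocks. Fix a family of pairwise disjoint links, call the rows in no link outer, and let $f$ be an outer row. Then there are a nonempty set $X$ of blocks, a set $L$ of links and a set $O\ni f$ of outer rows such that:
\begin{itemize}
\item[(i)] $|X|\le|L|+1$, and deleting the columns of $X$ and the rows of $L$ and $O$ leaves a nonsingular matrix;
\item[(ii)] if $|X|=|L|+1$, then $C[O^\circ\cup\bigcup L^\circ,X^\circ]$ is nonsingular for some $X^\circ\subseteq X$, $L^\circ\subseteq L$ and $O^\circ\subseteq O$ with $|X^\circ|>|L^\circ|$.
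\end{itemize}
\end{lemma}

We call $(X,L,O)$ a \emph{removable part through $f$}, and the submatrix in (ii) its \emph{piece}.

\begin{proof}
Let $S$ consist of all blocks and links, and let $O^*$ be the set of all outer rows. By~\eqref{eq:minor}, $Z(S)[O^*]\ne0$. Using Lemma~\ref{lem:expand}, write $Z(S)$ as a sum of products over components, and expand each factor into monomials. In every term contributing to $Z(S)[O^*]$, exactly one component supplies $\theta_f$. Collect the terms according to the selection $K$ of this component and the set $O$ of outer rows in its monomial. This gives
\[
Z(S)[O^*]=\sum_{K,\ O\ni f}\pm\,W_{\mathrm{conn}}(K)[O]\cdot Z(S\setminus K)[O^*\setminus O],
\]
where $W_{\mathrm{conn}}(K)$ is the total weight of the connected diagrams on $K$. Choose a nonzero term, and let $K=(X,L)$. There is a connected diagram on $K$, so $1\le|X|\le|L|+1$. The second factor is nonzero, which proves (i).

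If $|X|=|L|+1$, the connected diagrams on $K$ are exactly the forests on $K$. Hence $T(K)[O]\ne0$, and $T(K)$ remains nonzero after we delete the outer rows not in $O$. Now (ii) follows from Lemma~\ref{lem:transfer}(b) and~\eqref{eq:minor}, applied to this smaller matrix.
\end{proof}

We will apply this lemma to matrices obtained from a system $\cS$ by pivoting on whole blocks. By~\eqref{eq:schur}, deleting a removable part of such a matrix from $\cS$ itself leaves a subsystem of $\cS$.

\begin{lemma}\label{lem:two}
Let $0<\mu\le1$. Let $\cS$ be a system without free rows in which all blocks have degree two, and suppose that the number of blocks exceeds $1+\mu$ times the number of groups. Then $\cS$ has an improvement of size $O(\mu^{-1}\log(kn))$ and width at most two.
\end{lemma}

\begin{proof}
Replace $\cS$ by a subsystem maximizing the number of blocks minus $1+\mu$ times the number of groups. The maximum is positive, so there are more than two rows per group on average, and a big group exists. No group has a single row. Indeed, we could delete that row, one block and any surplus rows, and gain at least $\mu$.

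\begin{claim}\label{claim:grow}
If a system $\cS/(P,Y)$ has a free row, then it has an improvement of size $O(\mu^{-1}\log(kn))$.
\end{claim}

\begin{proof}
We apply layers one after another, and stop as soon as the current system has an improvement of size at most two. The layers are organized in phases. We show that a phase applies at most $2/\mu+2$ layers and, unless we stop during it, multiplies the number of free rows by at least $3/2$. There are at most $kn$ rows, so we stop after $O(\mu^{-1}\log(kn))$ layers. The claim then follows from the last sentence of Lemma~\ref{lem:lift}.

Suppose that a phase starts with $p\ge1$ free rows. We first build a subsystem $\cQ$ that contains all of them, contains both rows or neither row of each unopened line, and has at most $p/\mu$ lines. Use the unopened lines as links, and take a removable part $(X,L,O)$ through a free row $f$. By the maximality of $\cS$ we have $|X|\ge(1+\mu)|L|$. Together with $1\le|X|\le|L|+1$, this gives $|X|=|L|+1$ and $|L|\le1/\mu$. All degrees are two, so $|O|=2$ and $|O^\circ|=2(|X^\circ|-|L^\circ|)\ge2$. Thus the piece contains $f$. Pivot on the piece temporarily, and repeat with the remaining links until no free row is left. Let $\cQ$ be the union of the at most $p$ pieces, and undo the temporary pivots.

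Now repeatedly apply layers of $\cQ$ given by Lemma~\ref{lem:layer}. Let $\beta$ be the number of big groups opened so far in the phase. The phase ends when $\beta\ge p/2$. As all degrees are two, $\psi(\cQ)$ is the number of free rows of $\cQ$, and a layer uses exactly one free row for each group it opens. An opened line returns one free row to $\cQ$. Hence $\psi(\cQ)\ge p-\beta$, and each layer of the phase has size more than $p/2$. All layers but the last together open fewer than $p/\mu+p/2$ groups, so there are at most $2/\mu+2$ layers.

In the whole system, an opened line returns one free row and an opened big group returns at least two. So the phase ends with at least $p+\beta\ge3p/2$ free rows.
\end{proof}

Let $a$ be a big group. Apply Claim~\ref{claim:grow} to $\cS/(\emptyset,\{a\})$, and let $(X_1,Y_1,R_1)$ be a minimal improvement of the size it provides. Let $P$ be the corresponding nonsingular submatrix from Lemma~\ref{lem:minimal}(b). It has $2|X_1|=2|Y_1|+2$ rows, whereas the groups $\{a\}\cup Y_1$ have at least $2|Y_1|+3$. So $\cS/(P,\{a\}\cup Y_1)$ has a free row, and the claim gives an improvement $(X_2,Y_2,R_2)$ in it.

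By~\eqref{eq:schur}, $X_1\cup X_2$ is independent on the rows of $\{a\}\cup Y_1\cup Y_2$. Since $|X_1|+|X_2|\ge|Y_1|+|Y_2|+2$, this is an improvement in $\cS$. A minimal improvement $(X,Y,R)$ inside it has $|R|=2|X|=2|Y|+2$, with at least two rows in each group of $Y$. Hence its width is at most two.
\end{proof}

We can now bound the optimum in terms of a local maximum. Blocks of degree one will be peeled off in layers. To keep the width small, these layers may open only lines.

\begin{lemma}\label{lem:analysis}
For every $k\ge3$ and $0<\epsilon\le1$ there are constants $c_1,c_2$ with the following property. If $A$ and $B\neq\emptyset$ are solutions and $|B|\ge((k+1)/3+\epsilon)|A|$, then the system of $A$ has an improvement of size at most $c_1\log(|A|+2)$ and width at most $c_2$.
\end{lemma}

\begin{proof}
Let $n=|A|$. If $n=0$, any block of $B$ is an improvement, so assume $n\ge1$. Put $\eta=\epsilon/k$ and $\gamma=\epsilon/8$. The \emph{cost} of a group with $d\ge1$ rows is $\max(d,2)+1$. Define
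\[
\Psi(\cS)=(3-\eta)\cdot(\text{number of blocks})-(\text{total cost of the groups}).
\]
Call a system without free rows \emph{maximal} if none of its subsystems has a larger $\Psi$. In a maximal system no group has a single row, since deleting that row, one block and any surplus rows would increase $\Psi$ by at least $\eta$. We use the following claim, whose proof is postponed.

\begin{claim}\label{claim:big}
Suppose that a maximal system has a layer of size at least $\gamma n$ that opens only big groups. Then it has an improvement whose size is bounded by a function of $k$ and $\epsilon$.
\end{claim}

The columns of $B$ are independent, so they form a subsystem of the system of $A$. Absorb its free rows, and let $\cS_0$ be a subsystem of the result that maximizes $\Psi$. Each group costs at most $k+1$, so
\[
\Psi(\cS_0)\ge(3-\eta)|B|-(k+1)n\ge\Big(3\epsilon-\frac{\epsilon}{k}\Big(\frac{k+1}{3}+\epsilon\Big)\Big)n\ge\epsilon n.
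\]
We construct maximal systems $\cS_0,\cS_1,\dots$ with $\Psi(\cS_i)\ge\epsilon n$, until one of them has an improvement of logarithmic size and bounded width. If $\cS_i$ has an improvement of size at most two, we stop. Otherwise it has no block of degree zero. Let $n_1$ and $n_2$ count its blocks of degree one and two, and let $g\le n$ count its groups. There are two cases.

\begin{itemize}
\item $n_1\ge2\gamma n$. The blocks of degree one form a subsystem with $\psi=n_1$, so Lemma~\ref{lem:layer} gives a layer consisting of all of them. This layer has no free rows. Any subset of its rows therefore forms a layer with a suitable subset of its blocks.

If at least half of its groups are big, we stop by Claim~\ref{claim:big}. Otherwise we apply a layer that opens at least $\gamma n$ lines and no other group, and then absorb the free rows. A line costs $3$, so $\Psi$ does not decrease. Let $\cS_{i+1}$ be a subsystem of the result that maximizes $\Psi$.

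\item $n_1<2\gamma n$. The matrix is square, so the sum of the degrees is the number of rows. The total cost is at least the number of rows plus $g$. Hence
\[
2n_1+n_2\ \ge\ \sum_e\big(3-\deg e\big)\ \ge\ \Psi(\cS_i)+g\ \ge\ \epsilon n+g,
\]
and $n_2>g+\epsilon n/2\ge(1+\epsilon/2)g$. We apply Lemma~\ref{lem:two} with $\mu=\epsilon/2$ to a subsystem formed by the blocks of degree two, and stop.
\end{itemize}

Each step from $\cS_i$ to $\cS_{i+1}$ removes at least $\gamma n$ groups, so there are at most $1/\gamma$ steps. Carry the improvement back through them using Lemma~\ref{lem:lift}. Each step multiplies the size by at most $k+1$. It adds only rows of groups that are lines of $\cS_i$, so the width does not grow. We obtain the required improvement in $\cS_0$, and hence in the system of $A$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:big}]
Let $\cS$ be the maximal system, let $h\ge\gamma n$ be the size of the layer, and put $\delta=\gamma/32$. The words \emph{line} and \emph{big} refer to the sizes of the groups in $\cS$.

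Apply the given layer. We then apply further layers, organized in rounds, and stop as soon as the current system has an improvement of size at most two. Let $p$ be the number of free rows of the current system that belong to big groups. Initially $p\ge2h$. We will prove the following.

\begin{quote}
If $p\ge h$, a round can be carried out. It applies at most $3k/(\delta\eta)$ layers. Unless we stop during the round, it opens at least $h/8$ groups and decreases $p$ by at most $4\delta h$.
\end{quote}

This suffices. At most $8n/h\le8/\gamma$ rounds can be completed, and they decrease $p$ by at most $h$ in total, so another round can always start. We therefore stop after a number $t$ of layers that is bounded in terms of $k$ and $\epsilon$. Lemma~\ref{lem:lift} then gives an improvement in $\cS$ of size at most $2(k+1)^t$.

\emph{A consequence of maximality.}
For a set $O$ of rows of $\cS$, let $\cred(O)$ be the decrease in the total cost of the groups when $O$ is deleted. Suppose that deleting a set $X$ of blocks, a set $L$ of lines and a set $O$ of further rows leaves a subsystem of $\cS$. Then
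\begin{equation}\label{eq:credit}
\cred(O)+\eta|X|\le3\,(|X|-|L|).
\end{equation}
Every group contributes a nonnegative integer to the credit. A big group with $d$ rows that loses $j\ge1$ of them contributes $j$ if $j\le d-2$, contributes $j-1$ if $j=d-1$, and contributes $d+1$ if $j=d$. So it contributes at least $\max(1,j-1)$. If it contributes exactly $1$ with $j=2$, then $d=3$.

\emph{Choosing a subsystem.}
Call a big group \emph{new} if it is unopened at the start of the round. Using the unopened lines as links, we construct $h_0=\lceil h/4\rceil$ pieces one after another, pivoting on each temporarily. Each piece will satisfy three conditions.
\begin{itemize}
\item[(a)] It has at most $3/\eta$ blocks, and more blocks than links.
\item[(b)] It has at most four rows of big groups. It meets at most one new group, and in at most two rows.
\item[(c)] If it is the first piece to meet some new group, then it has exactly one row of that group, and at most three rows of big groups.
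\end{itemize}
The earlier pieces contain at most $4(h_0-1)<h\le p$ rows of big groups. So some free row $f$ of an opened big group $a$ remains. Take a removable part $(X,L,O)$ through $f$. By~\eqref{eq:credit} and Lemma~\ref{lem:exchange}(i), we have $|X|=|L|+1$, $|X|\le3/\eta$ and $\cred(O)\le2$. Thus $O$ meets at most two big groups, one of which is $a$, in at most four rows altogether. If it meets two, then each contributes exactly $1$ and loses at most two rows. So the piece of $(X,L,O)$ satisfies (a)--(c), unless $O$ contains two rows of a new group $b$ met by no earlier piece.

In this remaining case $b$ has exactly three rows. Delete $(X,L,O)$ from the temporarily pivoted matrix. The result is nonsingular and contains the third row $y$ of $b$. Take a removable part $(X',L',O')$ through $y$ in it, and apply~\eqref{eq:credit} to the union of the two parts. The group $b$ contributes $4$ and the group $a$ at least $1$, so
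\[
5+\eta(|X|+|X'|)\le\cred(O\cup O')+\eta(|X|+|X'|)\le3+3(|X'|-|L'|)\le6.
\]
It follows that $|X'|=|L'|+1$, $|X'|\le1/\eta$ and $\cred(O\cup O')=5$. Hence $O'$ meets no big group other than $a$ and $b$. It contains one row of $b$ and, since $f\in O$, at most one row of $a$. The piece of $(X',L',O')$ is a submatrix of the temporarily pivoted matrix and satisfies (a)--(c), so we use it instead.

Let $\cQ$ be the union of the $h_0$ pieces, and undo the temporary pivots. Then $\cQ$ is a subsystem of the current system with at most $3h/\eta$ blocks. For a new group $b$ met by $\cQ$, let $t_b$ be the number of pieces meeting it and $r_b$ the number of its rows in $\cQ$. By (b) and (c), and since $t_b\le k$,
\[
\sum_bt_b\le h_0\qquad\text{and}\qquad r_b\le2t_b-1\le(2-1/k)\,t_b.
\]

\emph{Applying the layers.}
We repeatedly apply layers of $\cQ$ given by Lemma~\ref{lem:layer}. Let $s$ be the current number of blocks of $\cQ$ minus its current number of unopened lines. The round ends when $s\le\delta h$.

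By (a), initially $s\ge h_0$. Opening a line leaves $s$ unchanged, and opening a big group decreases it by one. So at all times $s\ge\sum t_b$, where the sum is over the new groups met by $\cQ$ that are still unopened. Summing over the same groups,
\[
\psi(\cQ)=2s-\sum r_b\ge2s-(2-1/k)\,s=s/k.
\]
Each layer of the round therefore has more than $\delta h/k$ blocks, and there are at most $3k/(\delta\eta)$ layers.

Suppose that the round is completed, and that it opens $\beta$ big groups. Then $\beta\ge h_0-\delta h\ge h/8$. The first pieces meeting these $\beta$ groups are distinct, so by (b) and (c) at most $4h_0-\beta$ rows of big groups are pivoted on during the round. The opened big groups have at least $3\beta$ rows. Hence $p$ decreases by at most $(4h_0-\beta)-3\beta=4(h_0-\beta)\le4\delta h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon\le1$. Start with $A=\emptyset$. Run the algorithm of Theorem~\ref{thm:search} with $r=\lceil c_1\log(|E|+2)\rceil$ and $c=\lceil c_2\rceil$, making $O(\log N)$ independent attempts. If a larger solution is found, replace $A$ by it and continue. Otherwise output $A$.

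There are at most $|E|+1$ iterations. Each takes polynomial time, because $2^{O(kr)}$ is polynomial in $|E|$ for fixed $k$ and $\epsilon$. With high probability no iteration misses an improvement of size at most $r$ and width at most $c$. In that case Lemma~\ref{lem:analysis}, applied with an optimum solution $B$, shows that $|B|\le((k+1)/3+\epsilon)|A|$.
\end{proof}

\section{Future work and open problems}\label{sec:open}

Our search procedure depends on the linear representation. It would be interesting to know whether $4/3+\epsilon$ is achievable in polynomial time for three matroids given only by independence oracles.

The colorings can be derandomized by standard means, but we do not know how to remove the random evaluation of the sums $T_\Gamma$. A single forest of nonzero weight certifies nothing, since other forests on the same selection may cancel it.

Finally, Singer and Thiery~\cite{st25} suggest that better unweighted local search should lead to better algorithms for weighted matroid intersection. Narrow swaps are a natural candidate for testing this in linear matroids.

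\end{document}
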